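\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{thmenumerate}{
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=9mm,itemsep=1mm]}{
\end{enumerate}}

\title[Interpolation and fiber products]{Interpolation and finite generation of fiber products of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeMeo, Mayr and Ru\v{s}kuc proved that the fiber product of two bounded epimorphisms of finitely generated lattices is finitely generated, provided the common image satisfies Dean's condition. We give a short, self-contained proof of this theorem. It consists of one induction on the length of terms, followed by two meets and a join. We also give a short proof of their converse for free lattices and show directly that Dean's condition is necessary there.
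\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{fiber product} of lattice epimorphisms $g\colon A\to D$ and $h\colon B\to D$ is the sublattice
\[
C:=\{(a,b)\in A\times B \mid g(a)=h(b)\}
\]
of $A\times B$. It projects onto both factors, and for $g=h$ it is the kernel of $g$. Mayr and Ru\v{s}kuc showed that $C$ need not be finitely generated even when $A=B$ is free of finite rank and $D$ is finite, and they asked when it is~\cite[Example 7.5, Problem 7.6]{MR}. DeMeo, Mayr and Ru\v{s}kuc~\cite{DMR} answered this question in terms of the following two notions.

The first goes back to McKenzie~\cite{McK} and J\'onsson; see~\cite[Chapter II]{FJN}. An epimorphism $g\colon A\to D$ is \emph{lower bounded} if every preimage $g^{-1}(d)$ has a least element $\beta_g(d)$, and \emph{upper bounded} if every preimage has a greatest element $\alpha_g(d)$. It is \emph{bounded} if both hold. Whenever these elements exist,
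\begin{equation}\label{eq:adj}
g(a)\leq d \iff a\leq\alpha_g(d), \qquad d\leq g(a)\iff \beta_g(d)\leq a.
\end{equation}
For instance, if $g(a)\leq d$, then $a\vee\alpha_g(d)$ lies in $g^{-1}(d)$ and so equals $\alpha_g(d)$.

The second is \emph{Dean's condition}. A lattice $D$ satisfies it for a finite generating set $P$ if, for all finite non-empty $S,T\subseteq D$ with $\bigwedge S\leq\bigvee T$,
\begin{equation}\label{eq:D}\tag{D}
\begin{gathered}
s\leq\bigvee T \text{ for some } s\in S, \quad\text{or}\quad \bigwedge S\leq t \text{ for some } t\in T,\\
\text{or}\quad \bigwedge S\leq p\leq\bigvee T \text{ for some } p\in P.
\end{gathered}
\end{equation}
The condition persists when $P$ is enlarged, and we say that $D$ satisfies~\eqref{eq:D} if it does so for some $P$. Finitely presented lattices are examples, by Dean's solution of their word problem~\cite{Dean}; see~\cite[Theorem 2-3.4]{FN}. If one of the first two alternatives always holds, then $D$ satisfies \emph{Whitman's condition}~(W).

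Our purpose is to give a short proof of the main theorem of~\cite{DMR}.

\begin{theorem}[{\cite[Theorem 1.1]{DMR}}]\label{thm:main}
Let $g\colon A\to D$ and $h\colon B\to D$ be bounded epimorphisms of finitely generated lattices, where $D$ satisfies~\eqref{eq:D}. Then the fiber product of $g$ and $h$ is finitely generated.
\end{theorem}

The proof in~\cite{DMR}, the only earlier one we know, filters $A$ and $B$ by alternating meet and join closures of their generators. It approximates $\alpha$ and $\beta$ on each level, derives recursions and identities for the approximations, and then constructs prescribed pairs level by level. Our proof, in Section~\ref{sec:sufficient}, needs no filtrations or approximations. The point is to run the induction on the \emph{inequality} $g(a)\leq h(b)$ and to ask only for some generated pair $(a',b')$ with $a\leq a'$ and $b'\leq b$. Unlike the equation $g(a)=h(b)$, the inequality passes to subterms, and~\eqref{eq:D} is exactly what is needed in the one non-trivial case.

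The generating set and the concluding join are those of~\cite{DMR}. The case division in the induction is the one in Whitman's and Dean's solutions of the word problem~\cite{Whitman,Dean}, and carrying an interpolant through it is familiar from proofs of Craig interpolation. Recovering a sublattice of $A\times B$ from its projections and two one-sided approximations is an idea found in Topkis~\cite{Topkis}. For a related result on fiber products of maps between free lattices that send generators to generators, see Gumm and Freese~\cite{GF}.

The converse of Theorem~\ref{thm:main} fails in general~\cite[Theorem 1.3]{DMR}, but there is a partial converse, which also has a short proof. Recall that $p$ is \emph{join prime} if $p\leq u\vee v$ implies $p\leq u$ or $p\leq v$; \emph{meet prime} is the dual notion.

\begin{theorem}\label{thm:converse}
Let $A$ and $B$ be lattices satisfying \textup{(W)}, and let $g\colon A\to D$ and $h\colon B\to D$ be epimorphisms with a finitely generated fiber product.
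\begin{thmenumerate}
\item\label{it:bounded} If each of $A$ and $B$ is generated by its join prime elements and also by its meet prime elements, then $g$ and $h$ are bounded.
\item\label{it:dean} The lattice $D$ satisfies~\eqref{eq:D}.
\end{thmenumerate}
\end{theorem}

Part~\ref{it:bounded} is~\cite[Theorem 1.4]{DMR}. For kernels of epimorphisms from free lattices, part~\ref{it:dean} can also be deduced from Dean's theorem, since $D$ is then finitely presented. We prove both parts from first principles in Section~\ref{sec:necessary}.

A finitely generated lattice $D$ is called \emph{bounded} if it is the image of a finitely generated free lattice under a bounded epimorphism. In that case every epimorphism from a finitely generated lattice onto $D$ is bounded~\cite[Theorem 2.13]{FJN}. Moreover, free lattices satisfy (W), and their free generators are join prime and meet prime~\cite[Chapter I]{FJN}. With these facts, the two theorems give the characterization in~\cite[Corollary 1.5]{DMR}, with~\eqref{eq:D} moved from the hypotheses into the equivalence.

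\begin{corollary}\label{cor:char}
The following conditions on a finitely generated lattice $D$ are equivalent.
\begin{thmenumerate}
\item $D$ is bounded and satisfies~\eqref{eq:D}.
\item Any two epimorphisms from finitely generated lattices onto $D$ have a finitely generated fiber product.
\item Some epimorphism from a finitely generated free lattice onto $D$ has a kernel that is finitely generated as a lattice.
\end{thmenumerate}
\end{corollary}

Here (1)$\Rightarrow$(2) is Theorem~\ref{thm:main}, (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) is Theorem~\ref{thm:converse}. The proofs of the two theorems use no outside results.

\section{Boundedness and Dean's condition are sufficient}
\label{sec:sufficient}

In a lattice with a fixed generating set, the \emph{length} $|a|$ of an element $a$ is the least number of occurrences of generators in a term for $a$ built with binary joins and meets. Thus every element is a generator, a join of two shorter elements, or a meet of two shorter elements.

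Throughout this section $g\colon A\to D$ and $h\colon B\to D$ are epimorphisms, $X,Y,P$ are finite generating sets of $A,B,D$, respectively, and $D$ satisfies~\eqref{eq:D} for $P$. By enlarging $P$ we arrange that
\[
g(X)\cup h(Y)\subseteq P.
\]
An \emph{interpolant} for $(a,b)\in A\times B$ is a pair $(a',b')$ with $a\leq a'$ and $b'\leq b$.

\begin{lemma}\label{lem:interpolation}
Let $g$ be upper bounded and $h$ lower bounded, and let $L$ be a sublattice of $A\times B$ that contains $(\alpha_g(p),\beta_h(p))$ for all $p\in P$. Then every pair $(a,b)$ with $g(a)\leq h(b)$ has an interpolant in $L$.
\end{lemma}

\begin{proof}
We use induction on $|a|+|b|$.

\textbf{Case 1:} \emph{$g(a)\leq p\leq h(b)$ for some $p\in P$.}
Then $(\alpha_g(p),\beta_h(p))$ is an interpolant by~\eqref{eq:adj}. This case applies whenever $a\in X$ or $b\in Y$.

\textbf{Case 2:} \emph{$a=a_1\vee a_2$ with $a_1,a_2$ shorter than $a$.}
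By induction $(a_1,b)$ and $(a_2,b)$ have interpolants in $L$. Their join is an interpolant for $(a,b)$.

\textbf{Case 3:} \emph{$b=b_1\wedge b_2$ with $b_1,b_2$ shorter than $b$.}
By induction $(a,b_1)$ and $(a,b_2)$ have interpolants in $L$. Their meet is an interpolant for $(a,b)$.

\textbf{Case 4:} \emph{None of the above.}
Then $a=a_1\wedge a_2$ and $b=b_1\vee b_2$ with the $a_i$ shorter than $a$ and the $b_i$ shorter than $b$. Apply~\eqref{eq:D} to
\[
g(a_1)\wedge g(a_2)\leq h(b_1)\vee h(b_2).
\]
Since we are not in Case~1, we get $g(a_i)\leq h(b)$ or $g(a)\leq h(b_i)$ for some $i$. By induction $(a_i,b)$ or $(a,b_i)$ has an interpolant in $L$. It is also an interpolant for $(a,b)$, because $a\leq a_i$ and $b_i\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the sublattice of the fiber product $C$ generated by the finitely many pairs
\[
(x,\alpha_hg(x)),\quad (\beta_gh(y),y),\quad (\alpha_g(p),\beta_h(p)),\quad (\beta_g(p),\alpha_h(p)),
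\]
where $x\in X$, $y\in Y$ and $p\in P$. The first two families ensure that $L$ projects onto $A$ and onto $B$.

Let $(a,b)\in C$. Choose $b_0$ with $(a,b_0)\in L$. By Lemma~\ref{lem:interpolation}, $(a,b)$ has an interpolant $(a',b')\in L$. Hence $L$ contains
\[
(a,b_0)\wedge(a',b')=(a,b_1), \quad\text{where } b_1:=b_0\wedge b'\leq b.
\]
The same argument with the two factors interchanged, using the fourth family in place of the third, gives $(a_1,b)\in L$ with $a_1\leq a$. Therefore
\[
(a,b)=(a,b_1)\vee(a_1,b)\in L,
\]
and $C=L$.
\end{proof}

\begin{remark}
The lemma also has a one-sided consequence; compare~\cite[Remark 1.8]{DMR}. If $g$ is upper bounded and $h$ is lower bounded, then the lattice $\{(a,b)\mid g(a)\leq h(b)\}$ is generated by the pairs $(x,1_B)$, $(0_A,y)$ and $(\alpha_g(p),\beta_h(p))$ for $x\in X$, $y\in Y$, $p\in P$. Indeed, these pairs generate all $(a,1_B)$ and $(0_A,b)$, and for any interpolant $(a',b')$ of $(a,b)$ we have
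\[
(a,b)=\bigl((a',b')\wedge(a,1_B)\bigr)\vee(0_A,b).
\]
\end{remark}

\section{Necessity under Whitman's condition}
\label{sec:necessary}

We obtain boundedness of $h$ from boundedness of the projection $C\to A$. The tool is the next lemma, a variant of the standard arguments for lower boundedness in~\cite[Chapter II]{FJN}. Its second part is~\cite[Corollary 2.4]{DMR}, and the element $w$ in its proof corresponds to the formula in~\cite[Lemma 2.3(1)]{DMR}.

\begin{lemma}\label{lem:least}
Let $f\colon K\to M$ be an epimorphism of finitely generated lattices.
\begin{thmenumerate}
\item\label{it:prime} Every join prime element of $M$ has a least preimage.
\item\label{it:generators} If $M$ satisfies~\eqref{eq:D} for $P$ and every $p\in P$ has a least preimage, then $f$ is lower bounded.
\end{thmenumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a finite generating set of $K$ that contains $1_K$. For $d\in M$ consider the filter $U(d):=\{c\in K\mid f(c)\geq d\}$ and its element $z(d):=\bigwedge(Z\cap U(d))$. As in~\eqref{eq:adj}, a least preimage $\beta_f(d)$ is the same thing as a least element of $U(d)$.

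Suppose that $w\in U(d)$ satisfies $w\leq z(d)$ and
\begin{equation}\label{eq:test}
w\leq c_1\vee c_2 \quad\text{whenever } c_1\vee c_2\in U(d) \text{ and } c_1,c_2\notin U(d).
\end{equation}
Then $w\leq c$ for all $c\in U(d)$, by induction on the length of $c$ over $Z$. Indeed, for generators this follows from $w\leq z(d)$. If $c$ is a meet of two shorter elements, both lie in $U(d)$. If $c$ is a join of two shorter elements, either one of them lies in $U(d)$ or~\eqref{eq:test} applies. So $w=\beta_f(d)$.

\ref{it:prime} If $d$ is join prime, then~\eqref{eq:test} is vacuous, and we take $w:=z(d)$.

\ref{it:generators} It suffices to show that the elements with a least preimage form a sublattice of $M$. Let $d_1,d_2$ be two of them. Clearly $\beta_f(d_1)\vee\beta_f(d_2)$ is the least element of $U(d_1\vee d_2)=U(d_1)\cap U(d_2)$. For $d:=d_1\wedge d_2$ put
\[
w:=z(d)\wedge\beta_f(d_1)\wedge\beta_f(d_2)\wedge\bigwedge\{\beta_f(p)\mid p\in P,\ p\geq d\}\in U(d).
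\]
Let $c=c_1\vee c_2$ be as in~\eqref{eq:test}. Condition~\eqref{eq:D}, applied to $d_1\wedge d_2\leq f(c_1)\vee f(c_2)$, gives $d_i\leq f(c)$ for some $i$ or $d\leq p\leq f(c)$ for some $p\in P$. Then $\beta_f(d_i)\leq c$ or $\beta_f(p)\leq c$, so $w\leq c$. Thus~\eqref{eq:test} holds and $w=\beta_f(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $Z$ be a finite generating set of the fiber product $C$.

\ref{it:bounded} The projection $\pi\colon C\to A$ is onto. So $A$ is finitely generated, and hence is generated by a finite set of join prime elements. Since $A$ satisfies (W), it satisfies~\eqref{eq:D} for this set. By Lemma~\ref{lem:least}, $\pi$ is lower bounded. Now
\[
\pi^{-1}(a)=\{a\}\times h^{-1}(g(a)) \quad\text{for all } a\in A,
\]
and $g$ is onto, so $h$ is lower bounded. By duality $h$ is upper bounded, and by symmetry $g$ is bounded.

\ref{it:dean} The finite set $P:=\{g(u)\mid (u,v)\in Z\}$ generates $D$. Let $S,T\subseteq D$ be finite and non-empty with $\bigwedge S\leq\bigvee T$. Choose $a_s\in g^{-1}(s)$ for $s\in S$ and $b_t\in h^{-1}(t)$ for $t\in T$, and put $a:=\bigwedge_{s\in S}a_s$ and $b:=\bigvee_{t\in T}b_t$. The pair $(a,b)$ has an interpolant in $C$, namely $(a,b_0\wedge b)$ for any $b_0$ with $h(b_0)=g(a)$. Let $(a',b')\in C$ be an interpolant of least length over $Z$. Then
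\[
\bigwedge S\leq g(a')=h(b')\leq\bigvee T.
\]

If $(a',b')\in Z$, the third alternative of~\eqref{eq:D} holds. Suppose that $(a',b')$ is the join of shorter elements $(u_1,v_1),(u_2,v_2)\in C$. Since $v_i\leq b$, minimality forces $a\not\leq u_i$ for $i=1,2$. So (W), applied to $\bigwedge_{s\in S}a_s\leq u_1\vee u_2$, gives $a_s\leq a'$ for some $s\in S$. Hence $s\leq g(a')\leq\bigvee T$. Dually, if $(a',b')$ is a meet of two shorter elements, then (W) in $B$ gives $b'\leq b_t$ for some $t\in T$, and $\bigwedge S\leq h(b')\leq t$. Thus $D$ satisfies~\eqref{eq:D} for $P$.
\end{proof}

\end{document}
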